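\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\barS}{\overline{S}}

\begin{document}

\title{Upper bounds on the restrained domination number\\ of graphs with minimum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $D$ of vertices of a graph $G$ is a restrained dominating set if each vertex outside $D$ has a neighbor in $D$ and a neighbor outside $D$. The least size of such a set is denoted by $\gamma_r(G)$. Bre\v{s}ar and Henning proved the sharp bound $\gamma_r(G)\le\frac25 n$ for cubic graphs of order $n$. We remove the restriction on the maximum degree, and consider all graphs $G$ of order $n$ with minimum degree at least~$3$. We prove that $\gamma_r(G)\le \frac25 n$ if $G$ has no $4$-cycle, which is best possible. Without any condition on cycles we prove that $\gamma_r(G)\le\frac49 n$, improving the bound $\frac12 n$ of Domke, Hattingh, Henning and Markus.
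\end{abstract}

\section{Introduction}

All graphs are finite and simple. A set $D$ of vertices of a graph $G$ is \emph{dominating} if each vertex outside $D$ has a neighbor in $D$. It is a \emph{restrained dominating set}, or \emph{RD-set}, if each vertex outside $D$ also has a neighbor outside $D$. The least sizes of such sets are the \emph{domination number} $\gamma(G)$ and the \emph{restrained domination number} $\gamma_r(G)$; see~\cite{Do99}. We write $\delta(G)$ for the minimum degree of $G$.

Reed~\cite{Re96} proved that $\gamma(G)\le\frac38 n$ for every graph of order $n$ with $\delta(G)\ge3$. His theorem places no restriction on the maximum degree. The corresponding question for restrained domination is the following.

\begin{problem}\label{prob}
Find the least constant $c$ such that $\gamma_r(G)\le cn$ for every graph $G$ of order $n$ with $\delta(G)\ge 3$.
\end{problem}

Earlier work has dealt with minimum degree two and with cubic graphs.

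\begin{theorem}\label{thm:known}
Let $G$ be a connected graph of order $n$.
\begin{enumerate}
\item[\rm(a)] {\rm(Domke, Hattingh, Henning and Markus~\cite{Do00})} If $\delta(G)\ge2$ and $G\ne C_5$, then $\gamma_r(G)\le\frac12 n$.
\item[\rm(b)] {\rm(Hattingh and Joubert~\cite{HJ11})} If $G$ is cubic, then $\gamma_r(G)\le\frac5{11}n$.
\item[\rm(c)] {\rm(Bre\v{s}ar and Henning~\cite{BH24})} If $G$ is cubic, then $\gamma_r(G)\le\frac25 n$, with equality for the Petersen graph.
\end{enumerate}
\end{theorem}

Thus $\frac25\le c\le\frac12$, and we know of no better published estimate. Vertices of large degree are a real obstacle. For example, take $m$ points, and for each triple of points add a vertex adjacent to its three members. The domination number of this graph is at most $m$. However, an RD-set must contain every triple whose points lie all inside it or all outside it, so it contains at least $(\frac14-o(1))n$ vertices. Hence an RD-set cannot in general be obtained from a small dominating set by a small correction.

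Our first result solves Problem~\ref{prob} for graphs without $4$-cycles. Triangles and $5$-cycles are allowed.

\begin{theorem}\label{thm:main1}
If $G$ is a graph of order $n$ with $\delta(G)\ge3$ and no $4$-cycle, then $\gamma_r(G)\le\frac25 n$. This bound is best possible.
\end{theorem}

Our second result applies to all graphs of minimum degree at least~$3$. Its constant is smaller than the one proved for cubic graphs in Theorem~\ref{thm:known}(b).

\begin{theorem}\label{thm:main2}
If $G$ is a graph of order $n$ with $\delta(G)\ge3$, then $\gamma_r(G)\le\frac49 n$.
\end{theorem}

These results do not solve Problem~\ref{prob} completely: they leave $\frac25\le c\le\frac49$. Nor does Theorem~\ref{thm:main1} contain Theorem~\ref{thm:known}(c), which allows $4$-cycles.

The proof in~\cite{BH24} is an induction on weighted subcubic graphs, with a family of eleven exceptional graphs. We use neither induction nor exceptional graphs. We optimize over \emph{all} vertex sets $S$, and a vertex that violates one of the two conditions for an RD-set is charged only half of what it will cost to repair. A discharging argument then bounds the true cost. Analyzing an extremal set by exchanges and discharging is an established technique in domination; see~\cite{CCP,CL} for recent uses. Optimizing a function that deliberately differs from the true cost is the idea behind non-oblivious local search~\cite{KMSV}.

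Section~\ref{S:key} states our key result and explains how an arbitrary set is repaired. Section~\ref{S:opt} collects the exchange properties of optimal sets. The key result is proved in Section~\ref{S:proof}, and Theorems~\ref{thm:main1} and~\ref{thm:main2} are deduced in Section~\ref{S:main}.

\section{Key result}\label{S:key}

From now on, $G$ is a graph of order $n$ with $\delta(G)\ge3$. A \emph{hub} is a vertex of degree at least~$4$. Let $S\subseteq V(G)$ and $\barS=V(G)\setminus S$. An \emph{outer neighbor} of a vertex is a neighbor that lies in $\barS$. We partition $\barS$ into three sets:
\begin{itemize}
\item $U(S)$, the vertices of $\barS$ with no neighbor in $S$;
\item $Z(S)$, the vertices of $\barS$ with no outer neighbor;
\item $W(S)$, the remaining vertices of $\barS$, which we call \emph{good}.
\end{itemize}
The set $S$ is an RD-set exactly when $U(S)=Z(S)=\emptyset$. We put
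\[
{\rm cost}(S)=|S|+|U(S)|+|Z(S)|=n-|W(S)|.
\]

\begin{theorem}\label{thm:key}
Let $G$ be a graph of order $n$ with $\delta(G)\ge3$.
\begin{enumerate}
\item[\rm(a)] If $G$ has no $4$-cycle, then ${\rm cost}(S)\le\frac25 n$ for some $S\subseteq V(G)$.
\item[\rm(b)] If no two hubs of $G$ are adjacent, then ${\rm cost}(S)\le\frac49 n$ for some $S\subseteq V(G)$.
\end{enumerate}
\end{theorem}

\subsection{Notation}

The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. We write $S-v+y$ for $(S\setminus\{v\})\cup\{y\}$, and use similar expressions in the same way. We abbreviate $U(S),Z(S),W(S)$ to $U,Z,W$. For a second set $S'$ we write $U'=U(S')$ and $Z'=Z(S')$. The terms below refer to $S$ unless another set is named.

A vertex of $\barS$ whose only neighbor in $S$ is $v$ is a \emph{private neighbor} of $v$. A good vertex with at least two neighbors in $S$ is \emph{shared}. A \emph{leaf} is a vertex of $\barS$ with exactly one outer neighbor. It is a \emph{$U$-leaf} if this neighbor lies in $U$. Since $\delta(G)\ge3$, we have the following facts, which we use freely.
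\begin{itemize}
\item Every leaf is shared.
\item Every private neighbor is good and is not a leaf.
\item Every vertex of $U$ has at least three outer neighbors, and they all lie in $U\cup W$.
\end{itemize}

For $v\in S$, let $P(v)$ be the set of its private neighbors, and let
\[
p(v)=|P(v)|,\qquad z(v)=|N(v)\cap Z|.
\]
For $y\in\barS$, let $\ell(y)$ be the number of leaves adjacent to $y$, and let
\[
u(y)=|N(y)\cap U|,\qquad r(y)=1+\ell(y)-u(y).
\]
In particular, $r(y)=0$ if $y$ is a $U$-leaf, and $r(y)\ge1$ if $y$ is any other leaf.

\subsection{Repairing an arbitrary set}

\begin{lemma}\label{lem:repair}
For every $S\subseteq V(G)$ we have $\gamma_r(G)\le{\rm cost}(S)$.
\end{lemma}

\begin{proof}
Start with $R=\barS\setminus Z$, so that $G[R]$ has no isolated vertex. Call $x\in R$ \emph{exposed} if $N(x)\subseteq R$. Initially every exposed vertex lies in $U$.

Suppose that $x$ is exposed. If $x$ has a neighbor of degree~$1$ in $G[R]$, delete one such neighbor from $R$. Only $x$ loses a neighbor in $G[R]$, and it retains at least two. If $x$ has no such neighbor, delete $x$ from $R$. In both cases $G[R]$ still has no isolated vertex, and the number of exposed vertices decreases. After at most $|U|$ steps no vertex is exposed, and $V(G)\setminus R$ is an RD-set.
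\end{proof}

\section{Properties of optimal sets}\label{S:opt}

Define
\[
f(S)=2|S|+|U(S)|+|Z(S)|.
\]
We call $S$ \emph{optimal} if
\begin{enumerate}
\item[(O1)] $f(S)$ is minimum;
\item[(O2)] subject to (O1), $|S|$ is maximum;
\item[(O3)] subject to (O1) and (O2), $|U(S)|$ is minimum.
\end{enumerate}
Throughout this section $S$ is an arbitrary optimal set. The lemmas may therefore be applied to any optimal set obtained from $S$ by an exchange.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item[\rm(a)] We have $r(y)\ge0$ for all $y\in\barS$, and $\ell(x)\ge u(x)$ for all $x\in U$.
\item[\rm(b)] We have $p(v)\ge z(v)+1$ for all $v\in S$. If equality holds, then $v$ has no neighbor in $S$.
\item[\rm(c)] If $y\in P(v)$, then $r(y)\ge z(v)+2-p(v)$. If equality holds, then $u(y)\le p(v)-1$. If both relations are equalities, then $S'=S-v+y$ is optimal and
\[
U'=(U\setminus N(y))\cup(P(v)\setminus\{y\}).
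\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S'=S+y$. Then $U'=U\setminus N[y]$, and every vertex of $Z'\setminus Z$ is a leaf adjacent to $y$. Hence $f(S')-f(S)\le 1+r(y)$, and $f(S')-f(S)\le r(y)$ if $y\in U$. By (O1) and (O2), $f(S')-f(S)\ge1$. Both assertions follow.

(b) Let $S'=S-v$. Then $f(S')-f(S)=-2+p(v)-z(v)+\beta$, where $\beta=1$ if $v\in U'\cup Z'$ and $\beta=0$ otherwise. This gives the inequality. In the case of equality, $\beta=1$. Since $v$ has a private neighbor, $v\notin Z'$, and so $v\in U'$.

(c) By (b), either $p(v)\ge2$ or all neighbors of $v$ are outer. So $v$ has an outer neighbor other than $y$, and $v$ is good for $S'=S-v+y$. Consequently
\[
U'\subseteq(U\setminus N(y))\cup(P(v)\setminus\{y\}),
\]
and every vertex of $Z'$ either lies in $Z\setminus N(v)$ or is a leaf adjacent to $y$. Therefore
\[
0\le f(S')-f(S)\le p(v)-1-u(y)+\ell(y)-z(v)=r(y)+p(v)-2-z(v).
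\]
If the right side is zero, then $f(S')=f(S)$ and the inclusion for $U'$ is an equality. In that case $|U'|-|U|=p(v)-1-u(y)$, and the remaining assertions follow from (O3).
\end{proof}

We call $v\in S$ \emph{thin} if $p(v)=1$. By Lemma~\ref{lem:basic}(b), a thin vertex has no neighbor in $S\cup Z$. Thus all its neighbors other than its private neighbor are shared, and there are at least two of them. A thin vertex with private neighbor $b$ is \emph{light} if $r(b)=1$. A vertex $v\in S$ is \emph{tight} if $p(v)=z(v)+2$ and $r(y)=0$ for all $y\in P(v)$.

\begin{lemma}\label{lem:types}
Let $v\in S$.
\begin{enumerate}
\item[\rm(a)] If $v$ is neither light nor tight, then $\sum_{y\in P(v)}(1+r(y))\ge z(v)+3$.
\item[\rm(b)] If $v$ is light with private neighbor $b$, then $u(b)=\ell(b)=0$, and $S'=S-v+b$ is optimal with $U'=U$.
\item[\rm(c)] If $v$ is tight and $P(v)=\{y,y'\}$, then $S'=S-v+y$ is optimal with $U'=(U\setminus N(y))\cup\{y'\}$.
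\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $p(v)\ge z(v)+2$, use Lemma~\ref{lem:basic}(a) and the fact that $v$ is not tight. Otherwise $p(v)=z(v)+1$, and every term of the sum is at least~$2$ by Lemma~\ref{lem:basic}(c). This suffices if $z(v)\ge1$. If $z(v)=0$, then the single term is at least~$3$, because $v$ is not light.

(b) The first relation in Lemma~\ref{lem:basic}(c) is an equality, so $u(b)=0=p(v)-1$. Hence $\ell(b)=0$, and the last part of that lemma applies.

(c) Again the first relation is an equality, so $u(y)\le1$. Since $u(y)=\ell(y)+1$, we have $u(y)=1=p(v)-1$, and the last part applies.
\end{proof}

The next lemma limits the number of thin vertices around a shared vertex, whatever its degree.

\begin{lemma}\label{lem:thin}
Let $y$ be shared, and let $L$ be a set of thin neighbors of $y$. If every shared vertex other than $y$ has a neighbor in $S\setminus L$, then $|L|\le1+r(y)$.
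\end{lemma}

\begin{proof}
Let $S'=(S\setminus L)+y$. Each vertex of $L$ is good for $S'$, since it is adjacent to $y$ and to its private neighbor. Every vertex of $U'$ either lies in $U\setminus N(y)$ or is the private neighbor of a vertex of $L$. Every vertex of $Z'\setminus Z$ is a leaf adjacent to $y$. Hence
\[
0\le f(S')-f(S)\le 2-2|L|+|L|-u(y)+\ell(y)=1+r(y)-|L|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pent}
Let $x\in U$ satisfy $u(x)=\ell(x)=1$, and let $t$ be the leaf adjacent to $x$. Suppose that $t$ has a light neighbor $v$, with private neighbor $b$. Then some good vertex has exactly two outer neighbors, namely $x$ and $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:types}(b), $S'=S-v+b$ is optimal and $U'=U$. By Lemma~\ref{lem:basic}(a), some neighbor $s$ of $x$ is a leaf for $S'$. Since $t$ is adjacent to both $x$ and $v$, we have $s\ne t$. Thus $s$ lies in $\barS$ and is not a leaf for $S$. It follows that its outer neighbors for $S$ are exactly $x$ and $b$. As $\delta(G)\ge3$, it is good.
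\end{proof}

We call $x\in U$ \emph{short} if it has degree~$3$ and $u(x)=\ell(x)=1$. The neighbors of a short vertex are a vertex of $U$, a leaf, and a good vertex that is not a leaf. Lemma~\ref{lem:basic}(a) gives the following.

\begin{observation}\label{obs:U}
Every vertex of $U$ has at least three good neighbors, or is adjacent to at least two leaves, or is short.
\end{observation}

An optimal set $S$ is \emph{reduced} if $G[S]$ has the fewest edges among all optimal sets. For a reduced set, every tight vertex lies on a $4$-cycle.

\begin{lemma}\label{lem:square}
Let $S$ be reduced, let $v$ be tight, and let $y,y'$ be distinct private neighbors of $v$. Then $y$ and $y'$ have a common outer neighbor $w$ such that either $w\in U$, or $y$ and $y'$ are the only outer neighbors of $w$.
\end{lemma}

\begin{proof}
We first show that $v$ has an outer neighbor other than $y$ and $y'$. This is clear if $z(v)\ge1$. If $z(v)=0$, then $S-v+y$ is optimal by Lemma~\ref{lem:types}(c), and $y$ has no neighbor in $S-v$. Since $S$ is reduced, $v$ has no neighbor in $S$, and so it has at least three outer neighbors.

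Suppose that there is no vertex $w$ as stated, and let $S'=S-v+y+y'$. The vertex $v$ is good for $S'$. Since $y$ and $y'$ have no common neighbor in $U$,
\[
|U'|\le|U|-u(y)-u(y')+p(v)-2.
\]
Every vertex of $Z'$ either lies in $Z\setminus N(v)$ or is a leaf adjacent to $y$ or $y'$, and so
\[
|Z'|\le|Z|-z(v)+\ell(y)+\ell(y').
\]
Since $p(v)=z(v)+2$ and $r(y)=r(y')=0$, we obtain $f(S')\le f(S)$. But $|S'|>|S|$, contrary to (O1) and (O2).
\end{proof}

\section{Proof of key result}\label{S:proof}

\subsection{Graphs without $4$-cycles}

We prove Theorem~\ref{thm:key}(a). Assume that $G$ has no $4$-cycle.

Given an optimal set, call an edge $x_1x_2$ of $G[U]$ \emph{closed} if $u(x_i)=\ell(x_i)=1$ for $i=1,2$, and some thin vertex is adjacent to both the leaf at $x_1$ and the leaf at $x_2$. Such a thin vertex is a \emph{cap} of the edge. Among all reduced sets, choose $S$ with as many closed edges as possible.

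\begin{claim}\label{cl:1}
No vertex is tight, and every shared vertex $y$ has at most $1+r(y)$ thin neighbors. In particular, a $U$-leaf has at most one thin neighbor.
\end{claim}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:square}. Let $L$ be the set of all thin neighbors of $y$. Any other shared vertex has at least two neighbors in $S$. At most one of them lies in $L$, since $G$ has no $4$-cycle. So Lemma~\ref{lem:thin} applies.
\end{proof}

\begin{claim}\label{cl:2}
No cap is light.
\end{claim}

\begin{proof}
Suppose that a closed edge $x_1x_2$ has a light cap $v$, with private neighbor $b$. Let $t_1$ be the leaf at $x_1$. By Lemma~\ref{lem:pent} applied to $x_2$, there is a good vertex $s$ whose outer neighbors are exactly $x_2$ and $b$. Let $S'=S-v+t_1+s$.

The vertex $t_1$ is adjacent to $x_1$ and $v$, and $s$ is adjacent to $x_2$ and $b$. Thus $U'\subseteq U\setminus\{x_1,x_2\}$. The outer neighbors of $t_1$ and $s$ are $x_1,x_2$ and $b$, and the edges $x_1x_2$ and $bv$ lie in $G-S'$. Thus $Z'\subseteq Z$. Hence $f(S')\le f(S)$ and $|S'|>|S|$, a contradiction.
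\end{proof}

\begin{claim}\label{cl:3}
Suppose that a light vertex $v$ is adjacent to the leaf at a short vertex. Then $v$ has a shared neighbor that is not a $U$-leaf and has no other light neighbor.
\end{claim}

\begin{proof}
Let $x$ be the short vertex, $t$ its leaf, $x'$ its neighbor in $U$, and $s$ its third neighbor. Let $b$ be the private neighbor of $v$. By Lemma~\ref{lem:pent}, the outer neighbors of $s$ are exactly $x$ and $b$. The vertices $v$ and $s$ are not adjacent, since otherwise $vtxsv$ would be a $4$-cycle. By Lemma~\ref{lem:types}(b), $u(b)=\ell(b)=0$.

Let $S'=S-v+x$. Then
\[
U'=(U\setminus\{x,x'\})\cup\{v,b\}.
\]
In $G-S'$ the vertex $t$ is adjacent to $v$, the vertex $s$ is adjacent to $b$, and $x'$ has degree at least~$2$. Hence $Z'=Z$, and $S'$ is optimal. Neither $v$ nor $x$ has a neighbor in $S$, so $S'$ is also reduced. The leaves for $S'$ are $t$, $s$, and those leaves for $S$ that are not adjacent to $v$.

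For $S'$, the edge $vb$ is a component of $G[U']$, the only leaf at $v$ is $t$, and the only leaf at $b$ is $s$. Both $t$ and $s$ have neighbors in $S-v$, so $x'$ is the only private neighbor of $x$. Therefore $vb$ is closed for $S'$, with cap $x$. By the choice of $S$, some edge $e$ that is closed for $S$ is not closed for $S'$. Let $d$ be a cap of $e$ for $S$.

By Claim~\ref{cl:2}, $d$ is not light, so $d\ne v$. By Claim~\ref{cl:1}, neither of the two leaves at the ends of $e$ is adjacent to $v$. In particular $e\ne xx'$. Since $e$ is a component of $G[U]$, it contains neither $x$ nor $x'$. Thus $e$ is a component of $G[U']$, and its ends have the same leaves for $S'$ as for $S$. It follows that $d$ is not thin for $S'$.

By Lemma~\ref{lem:basic}(b), $d$ has at least two private neighbors for $S'$. One of them, say $t^*$, is not its private neighbor for $S$. As $v\in U'$, we have $t^*\ne v$, so the neighbors of $t^*$ in $S$ are exactly $d$ and $v$. Hence $t^*$ is a shared neighbor of $v$ with no other light neighbor. It has two thin neighbors, so by Claim~\ref{cl:1} it is not a $U$-leaf.
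\end{proof}

Give charge $2$ to each good vertex and charge $-3$ to every other vertex. Then apply the following rules in order.
\begin{enumerate}
\item[(A1)] Each vertex of $Z$ takes $1$ from each of its neighbors.
\item[(A2)] Each good vertex that is not a leaf gives $1$ to each neighbor in $U$. Each leaf that is not a $U$-leaf gives $1$ to its outer neighbor.
\item[(A3)] Each $U$-leaf whose outer neighbor is not short gives $\frac12$ to its light neighbor, if it has one. Every $U$-leaf then gives its remaining charge to its outer neighbor.
\item[(A4)] Each private neighbor gives its remaining charge to its neighbor in $S$. Each shared vertex that is not a $U$-leaf divides its remaining charge equally among its light neighbors, if it has any.
\end{enumerate}

\begin{claim}\label{cl:4}
Every vertex ends with nonnegative charge.
\end{claim}

\begin{proof}
A vertex of $Z$ receives at least~$3$. By Claim~\ref{cl:1}, a $U$-leaf gives at least $\frac32$ to its outer neighbor, and it gives $2$ if this neighbor is short. By Observation~\ref{obs:U}, each vertex of $U$ receives at least~$3$.

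Let $y$ be a good vertex that is not a $U$-leaf. Before (A4), its charge is $1+r(y)\ge1$ if it is not a leaf, and $r(y)\ge1$ if it is a leaf. So no good vertex ends with negative charge. If $y$ is shared, then by Claim~\ref{cl:1} each light neighbor receives at least $\frac12$ from $y$. If $y$ has only one light neighbor, this neighbor receives at least~$1$.

A vertex $v\in S$ has charge $-3-z(v)$ after (A1), and it receives $\sum_{y\in P(v)}(1+r(y))$ from its private neighbors. By Claim~\ref{cl:1} and Lemma~\ref{lem:types}(a), this suffices unless $v$ is light. A light vertex receives $2$ from its private neighbor and needs $1$ more. If it is adjacent to the leaf at a short vertex, it receives this from the neighbor given by Claim~\ref{cl:3}. Otherwise it receives at least $\frac12$ from each of its shared neighbors, and it has at least two of these.
\end{proof}

The total charge is unchanged, so $2|W|\ge3\,{\rm cost}(S)$. Since $|W|=n-{\rm cost}(S)$, this proves Theorem~\ref{thm:key}(a).\qed

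\subsection{Graphs in which $4$-cycles are allowed}

We prove Theorem~\ref{thm:key}(b). Assume now only that no two hubs are adjacent. Among all reduced sets, choose $S$ containing as many hubs as possible. Tight vertices may now exist, and we call their private neighbors \emph{special}.

\begin{claim}\label{cl:5}
Every special vertex $y$ has degree~$3$, and satisfies $u(y)=1$ and $\ell(y)=0$.
\end{claim}

\begin{proof}
Let $y\in P(v)$ with $v$ tight, and suppose that $y$ is a hub. Then $v$ has degree~$3$. As $p(v)+z(v)=2z(v)+2$, we have $z(v)=0$ and $p(v)=2$. By Lemma~\ref{lem:types}(c), $S-v+y$ is optimal. It induces no more edges than $S$ and contains more hubs, a contradiction.

Thus $y$ has degree~$3$, and so $u(y)+\ell(y)\le2$. Since $u(y)=\ell(y)+1$, the claim follows.
\end{proof}

\begin{claim}\label{cl:6}
If $x\in U$ and $\ell(x)=0$, then $x$ has an even number of special neighbors.
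\end{claim}

\begin{proof}
Let $x$ be adjacent to $y\in P(v)$, where $v$ is tight. It suffices to show that $P(v)\subseteq N(x)$ and $p(v)=2$.

Suppose that some $y'\in P(v)$ is not adjacent to $x$, and let $x'$ be its neighbor in $U$. By Claim~\ref{cl:5} and Lemma~\ref{lem:square}, there is a vertex $w\in\barS$ whose outer neighbors are exactly $y$ and $y'$. Thus the outer neighbors of $y$ are $x$ and $w$, and those of $y'$ are $x'$ and $w$. A third vertex of $P(v)$ could not be adjacent to $w$. By Lemma~\ref{lem:square} it would be adjacent to both $x$ and $x'$, contrary to Claim~\ref{cl:5}. Hence $P(v)=\{y,y'\}$.

By Lemma~\ref{lem:types}(c), $S'=S-v+y'$ is optimal, and $x$ and $y$ are adjacent vertices of $U'$. By Lemma~\ref{lem:basic}(a), some neighbor $s$ of $x$ is a leaf for $S'$. Since $\ell(x)=0$, the vertex $s$ is an outer neighbor of $y'$, so $s\in\{x',w\}$. But $w$ is not adjacent to $x$, and $x'$ has degree at least~$2$ in $G-S'$. This contradiction shows that $P(v)\subseteq N(x)$.

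Now let $S'=S-v+x$. Then $U'\subseteq(U\setminus\{x\})\cup\{v\}$, and $Z'=Z\setminus N(v)$ because $\ell(x)=0$. So $f(S')\le f(S)-z(v)$. Hence $z(v)=0$ and $p(v)=2$.
\end{proof}

\begin{claim}\label{cl:7}
Every shared vertex $y$ has at most $2(1+r(y))$ light neighbors. The leaf at a short vertex has at most one light neighbor.
\end{claim}

\begin{proof}
The first assertion is clear if $y$ has degree~$3$. Let $y$ be a hub. Each of its light neighbors has degree~$3$, and so has exactly one shared neighbor other than $y$. Partition the light neighbors of $y$ into classes according to this shared neighbor, and discard one member of every class of size at least~$2$. The remaining set $L$ contains at least half of the light neighbors of $y$.

Let $y'\ne y$ be shared. If its class has size at least~$2$, then $y'$ is adjacent to the discarded member. Otherwise at most one of its neighbors lies in $L$. In both cases $y'$ has a neighbor in $S\setminus L$. By Lemma~\ref{lem:thin}, $|L|\le1+r(y)$.

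For the second assertion, let $x$ be short, and let $s$ be its good neighbor that is not a leaf. Suppose that a light vertex $v$ is adjacent to the leaf at $x$. By Lemma~\ref{lem:pent}, the private neighbor of $v$ is the unique outer neighbor of $s$ other than $x$. This determines $v$.
\end{proof}

Give charge $24$ to each good vertex and charge $-30$ to every other vertex. Then apply the following rules in order.
\begin{enumerate}
\item[(B1)] Each vertex of $Z$ takes $10$ from each of its neighbors.
\item[(B2)] Each special vertex gives $9$ to its neighbor in $U$. Every other good vertex that is not a leaf gives $12$ to each neighbor in $U$. Each leaf that is not a $U$-leaf gives $12$ to its outer neighbor.
\item[(B3)] Each shared vertex gives $3$ to each light neighbor.
\item[(B4)] Each $U$-leaf gives its remaining charge to its outer neighbor. Each private neighbor gives its remaining charge to its neighbor in $S$.
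\end{enumerate}

\begin{claim}\label{cl:8}
Every vertex ends with nonnegative charge.
\end{claim}

\begin{proof}
After (B2), a special vertex has charge $15$ by Claim~\ref{cl:5}. Any other good vertex $y$ that is not a leaf has charge $12(1+r(y))$. A leaf $y$ that is not a $U$-leaf has charge $12r(y)$, where $r(y)\ge1$. By Claim~\ref{cl:7}, a shared vertex $y$ pays at most $6(1+r(y))$ in (B3). Hence no good vertex ends with negative charge. Moreover, a $U$-leaf gives at least $18$ to its outer neighbor, and at least $21$ if this neighbor is short.

A vertex of $Z$ receives at least $30$. Let $x\in U$. If $\ell(x)\ge1$, then by Observation~\ref{obs:U} the vertex $x$ receives at least $18+9+9$, or $18+18$, or $21+9$. If $\ell(x)=0$, then all its neighbors are good, by Lemma~\ref{lem:basic}(a). In that case $x$ receives at least $4\cdot9$ if it is a hub, and at least $12+9+9$ otherwise, by Claim~\ref{cl:6}. Each of these amounts is at least $30$.

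A vertex $v\in S$ has charge $-30-10z(v)$ after (B1). If $v$ is tight, it receives $15(z(v)+2)$. If $v$ is light, then $z(v)=0$ and it receives at least $24+3+3$. Otherwise it receives at least $12(z(v)+3)$, by Lemma~\ref{lem:types}(a). In each case its final charge is nonnegative.
\end{proof}

Thus $24|W|\ge30\,{\rm cost}(S)$, that is, ${\rm cost}(S)\le\frac49 n$. This completes the proof of Theorem~\ref{thm:key}.\qed

\section{Proof of main results}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The bound follows from Theorem~\ref{thm:key}(a) and Lemma~\ref{lem:repair}. The Petersen graph has no $4$-cycle, has order $10$, and has restrained domination number~$4$ (see~\cite{BH24}). So the bound is attained by every disjoint union of Petersen graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
As long as some edge joins two vertices of degree at least~$4$, delete such an edge. This yields a spanning subgraph $H$ of $G$ with $\delta(H)\ge3$ in which no two hubs are adjacent. Every RD-set of $H$ is an RD-set of $G$. By Theorem~\ref{thm:key}(b) and Lemma~\ref{lem:repair}, $\gamma_r(G)\le\gamma_r(H)\le\frac49 n$.
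\end{proof}

The $\frac25$-bound is now known when either hubs or $4$-cycles are absent. We expect that it also holds when both are present, but we have not been able to prove this.

\begin{conjecture}
Every graph $G$ of order $n$ with $\delta(G)\ge3$ satisfies $\gamma_r(G)\le\frac25 n$.
\end{conjecture}

\end{document}
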